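\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\scal}[2]{(#1 \,\vert\, #2)}
\newcommand{\weakto}{\rightharpoonup}

\title[Nodal Choquard solutions from a second eigenvalue]{Least action nodal solutions of the quadratic Choquard equation from a second eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Choquard--Pekar equation; Schr\"odinger--Newton equation; nodal Nehari set; eigenvalue optimisation.}
\subjclass[2020]{35J91 (35J20, 35P15, 35Q55)}

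\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ghimenti, Moroz and Van Schaftingen that the equation
\[
 -\Delta u + u = \bigl(I_\alpha \ast \abs{u}^2\bigr) u \quad\text{in \(\R^N\)}
\]
has a least action nodal solution whenever \((N-4)^+ < \alpha < N\). The solution is the second eigenfunction of a linear problem whose potential maximises the second eigenvalue. The proof needs no approximation of the exponent, no Palais--Smale sequences and no regularity or pointwise decay estimates.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns sign-changing solutions of the quadratic Choquard equation
\begin{equation}
\label{eqC}
\tag{$\mathcal{C}_2$}
 -\Delta u + u = \bigl(I_\alpha \ast \abs{u}^2\bigr) u \quad\text{in \(\R^N\)},
\end{equation}
in which \(N \ge 1\), \(0 < \alpha < N\), and \(I_\alpha\) is the Riesz kernel
\[
 I_\alpha (x) = A_\alpha \abs{x}^{\alpha - N},
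 \qquad
 A_\alpha = \frac{\Gamma(\frac{N-\alpha}{2})}{2^\alpha \pi^{N/2} \Gamma(\frac{\alpha}{2})}.
\]
The case \(N = 3\), \(\alpha = 2\) is Pekar's model of the polaron \cite{Pekar}, also called the Schr\"odinger--Newton equation. Positive solutions were found variationally by Lieb \cite{Lieb} and Lions \cite{Lions1980}. For the family
\begin{equation}
\label{eqCp}
\tag{$\mathcal{C}_p$}
 -\Delta u + u = \bigl(I_\alpha \ast \abs{u}^p\bigr) \abs{u}^{p-2} u \quad\text{in \(\R^N\)},
\end{equation}
the existence, regularity and decay of groundstates are treated in \cite{MVS}.

Weak solutions of \eqref{eqC} are the critical points in \(H^1(\R^N)\) of the action
\[
 \mathcal{A}(u) = \frac12 \int_{\R^N} \abs{\nabla u}^2 + \abs{u}^2
 - \frac14 \int_{\R^N} \bigl(I_\alpha \ast \abs{u}^2\bigr) \abs{u}^2 .
\]
Write \(u = u^+ - u^-\) with \(u^\pm = \max(\pm u, 0)\). Every sign-changing solution belongs to the \emph{Nehari nodal set}
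\[
 \mathcal{N}_{\mathrm{nod}} = \bigl\{ u \in H^1(\R^N) : u^+ \ne 0 \ne u^-,\
 \langle \mathcal{A}'(u), u^+ \rangle = \langle \mathcal{A}'(u), u^- \rangle = 0 \bigr\},
\]
so its action is at least
\[
 c_{\mathrm{nod}} = \inf\, \{\mathcal{A}(u) : u \in \mathcal{N}_{\mathrm{nod}}\}.
\]

Ghimenti and Van Schaftingen \cite{GVS} showed that the corresponding level for \eqref{eqCp} is achieved for subcritical \(p > 2\) and is not achieved for \(p < 2\). Their existence proof combines a minimax principle, a concentration-compactness analysis of sign-changing Palais--Smale sequences, and a strict inequality between levels obtained from the decay of groundstates. Ghimenti, Moroz and Van Schaftingen \cite{GMVS} then reached \(p = 2\) by letting \(p \searrow 2\) in these solutions. This requires in addition the continuity of the groundstate level in \(p\) and a renormalisation argument that keeps the positive and negative parts away from zero. The quadratic case has also been treated for confining potentials \cite{VSX} and in bounded domains \cite{GuiGuo}.

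Our purpose is to give a direct proof of the main theorem of \cite{GMVS}.

\begin{theorem}
\label{thmMain}
Let \(N \ge 1\) and \((N-4)^+ < \alpha < N\). Then \eqref{eqC} has a weak solution \(u \in H^1(\R^N)\) with \(u^+ \ne 0 \ne u^-\) and \(\mathcal{A}(u) = c_{\mathrm{nod}}\).
\end{theorem}

For \(f \ge 0\) in \(L^2(\R^N)\), consider the linear problem
\[
 \lambda\, (-\Delta v + v) = (I_{\alpha/2} \ast f)\, v ,
\]
with eigenvalues \(\lambda_1(f) \ge \lambda_2(f) \ge \dotsb\), and let \(\Lambda_k\) be the supremum of \(\lambda_k(f)\) when \(f\) has norm one. We prove that \(\Lambda_2\) is achieved, that a second eigenfunction of a maximiser solves \eqref{eqC} after rescaling, and that
\[
 c_{\mathrm{nod}} = \frac{1}{4 \Lambda_2^2}.
\]
A second eigenfunction changes sign automatically, so the positive and negative parts never have to be estimated. Only textbook results are used: the Hardy--Littlewood--Sobolev, Sobolev and Young inequalities, the Rellich theorem, basic properties of the Riesz and Bessel kernels, and the spectral theorem for compact operators.

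The idea of producing a nodal solution by optimising a second eigenvalue is taken from the work of Ammann and Humbert on the Yamabe equation \cite{AH}. Frank, Gontier and Lewin \cite{FGL} optimise eigenvalues over potentials in Lebesgue spaces on \(\R^N\), and obtain compactness from strict binding inequalities. Solutions that are eigenfunctions of prescribed rank for their own potential were studied by Heid, Heinz and Weth \cite{HHW,Weth}. Testing with two distant copies of a groundstate comes from \cite[proposition 2.4]{GVS}. What is added here is the description of \(c_{\mathrm{nod}}\) by \(\Lambda_2\), a short compactness argument for it, and the use of Young's inequality in place of decay estimates.

Section~\ref{secLevels} introduces the levels \(\Lambda_k\) and proves that \(\Lambda_1 < \sqrt{2}\, \Lambda_2\). Theorem~\ref{thmMain} is deduced in section~\ref{secProof}.

\section{Comparison of the spectral levels}
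\label{secLevels}

All functions are real-valued. We write \(\scal{u}{v} = \int_{\R^N} \nabla u \cdot \nabla v + uv\) and \(\norm{u}\) for the scalar product and norm of \(H^1 = H^1(\R^N)\), and \(\abs{f}_t\) for the norm of \(L^t = L^t(\R^N)\). Set
\[
 q = \frac{2N}{N-\alpha}, \qquad r = \frac{4N}{N+\alpha}, \qquad\text{so that}\quad \frac1q + \frac2r = 1 .
\]
The assumption on \(\alpha\) says that \(2 < r < 2N/(N-2)^+\). Hence \(H^1\) embeds continuously into \(L^r\) and compactly into \(L^r_{\mathrm{loc}}\).

By the Hardy--Littlewood--Sobolev inequality \cite[theorem 4.3]{LL}, convolution with \(I_{\alpha/2}\) is bounded from \(L^2\) to \(L^q\) and from \(L^{r/2}\) to \(L^2\). For \(f \in L^2\) and \(u \in H^1\) we may therefore define
\[
 V_f = I_{\alpha/2} \ast f \in L^q, \qquad F(u) = I_{\alpha/2} \ast u^2 \in L^2,
\]
and a bounded self-adjoint operator \(K_f\) on \(H^1\), linear in \(f\), by
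\begin{equation}
\label{eqK}
 \scal{K_f u}{v} = \int_{\R^N} V_f\, u v .
 \quad\text{By Fubini's theorem,}\quad
 \scal{K_f u}{u} = \int_{\R^N} f\, F(u).
\end{equation}
Since \(I_{\alpha/2} \ast I_{\alpha/2} = I_\alpha\), we have \(V_{F(u)} = I_\alpha \ast u^2\). Thus
\begin{equation}
\label{eqAction}
 \mathcal{A}(u) = \tfrac12 \norm{u}^2 - \tfrac14 \abs{F(u)}_2^2,
 \qquad
 \langle \mathcal{A}'(u), v \rangle = \scal{u - K_{F(u)} u}{v},
\end{equation}
and \eqref{eqC} reads \(K_{F(u)} u = u\).

The operator \(K_f\) is compact, by the Rellich theorem and the approximation of \(V_f\) in \(L^q\) by bounded functions with compact support. Moreover,
\begin{equation}
\label{eqWeak}
 f_n \weakto f \text{ in } L^2 \ \text{ and } \ u_n \weakto u \text{ in } H^1
 \quad\Longrightarrow\quad
 K_{f_n} u_n \weakto K_f u \text{ in } H^1 .
\end{equation}
Indeed, \(K_{f_n} u_n\) is bounded, \(V_{f_n} \weakto V_f\) in \(L^q\), and \(u_n v \to u v\) in \(L^{r/2}\) for each \(v \in C_c^\infty(\R^N)\).

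Let \(\mathcal{P} = \{ f \in L^2 : f \ge 0,\ f \ne 0 \}\). For \(f \in \mathcal{P}\) we have \(V_f > 0\), so \(K_f\) has eigenvalues \(\lambda_1(f) \ge \lambda_2(f) \ge \dotsb > 0\), given by
\begin{equation}
\label{eqMaxMin}
 \lambda_k(f) = \max_{\dim E = k}\ \min_{w \in E,\ \norm{w} = 1} \scal{K_f w}{w}.
\end{equation}
We define the levels
\[
 \Lambda_k = \sup_{f \in \mathcal{P}} \frac{\lambda_k(f)}{\abs{f}_2} \in (0, \infty).
\]
Taking \(f = F(u)\) in \eqref{eqK} gives the first inequality below. The second then follows by the Cauchy--Schwarz inequality, for \(g \in L^2\) of any sign:
\begin{equation}
\label{eqBound}
 \abs{F(u)}_2 \le \Lambda_1 \norm{u}^2,
 \qquad
 \scal{K_g u}{u} \le \Lambda_1 \abs{g}_2 \norm{u}^2 .
\end{equation}

Finally, let \(G\) be the fundamental solution of \(-\Delta + 1\), which is positive and integrable \cite[theorem 6.23]{LL}. For \(u \in H^1\), H\"older's inequality with \(V_f \in L^q\) and \(u \in L^2\) gives
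\begin{equation}
\label{eqGreen}
 V_f\, u \in L^s
 \quad\text{and}\quad
 K_f u = G \ast (V_f\, u) \in L^s,
 \qquad\text{where } s = \frac{2N}{2N - \alpha} \in (1,2).
\end{equation}

The next two propositions are standard. The first is the Perron--Frobenius property, and the second is a form of Lions' lemma \cite[lemma I.1]{Lions1984}.

\begin{proposition}
\label{propSign}
If \(f \in \mathcal{P}\), then \(\lambda_1(f) > \lambda_2(f)\), and every eigenfunction for \(\lambda_2(f)\) changes sign.
\end{proposition}

\begin{proof}
Let \(\varphi\) be an eigenfunction for \(\lambda_1(f)\), with its sign chosen so that \(\varphi^+ \ne 0\). Testing with \(\varphi^+\) gives \(\scal{K_f \varphi^+}{\varphi^+} = \lambda_1(f) \norm{\varphi^+}^2\). So \(\varphi^+\) maximises the Rayleigh quotient and is itself an eigenfunction. By \eqref{eqGreen}, \(\varphi^+ > 0\) almost everywhere. Hence no first eigenfunction changes sign. If \(\psi \ne 0\) is orthogonal to \(\varphi\), then \(\int V_f \varphi \psi = \lambda_1(f) \scal{\varphi}{\psi} = 0\), so \(\psi\) changes sign. Both assertions follow.
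\end{proof}

\begin{proposition}
\label{propLimit}
Let \(f_n \in \mathcal{P}\) satisfy \(\abs{f_n}_2 = 1\) and \(\lambda_1(f_n) \to \mu > 0\), and let \(\varphi_n\) be a first eigenfunction of \(K_{f_n}\) with \(\norm{\varphi_n} = 1\). After translating the pairs \((f_n, \varphi_n)\) and passing to a subsequence,
\[
 f_n \weakto f \in \mathcal{P}, \qquad \abs{f}_2 \le 1, \qquad \varphi_n \weakto \varphi \ne 0, \qquad K_f \varphi = \mu \varphi .
\]
\end{proposition}

\begin{proof}
By \eqref{eqK}, \(\lambda_1(f_n) \le C \abs{\varphi_n}_r^2\). Summing the Sobolev inequality over a tiling of \(\R^N\) by unit cubes \(D\) gives
\[
 \abs{\varphi_n}_r^r \le C \norm{\varphi_n}^2 \sup_D \norm{\varphi_n}_{L^r(D)}^{r-2}.
\]
After translations, \(\norm{\varphi_n}_{L^r(D)}\) is therefore bounded away from zero for one fixed cube \(D\). Take weak limits \(f \ge 0\) and \(\varphi\) along a subsequence. Then \(\varphi \ne 0\) by the Rellich theorem and \(K_f \varphi = \mu \varphi\) by \eqref{eqWeak}. In particular \(f \ne 0\).
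\end{proof}

We can now compare the two levels.

\begin{proposition}
\label{propStrict}
One has \(\Lambda_1^2 < 2 \Lambda_2^2\).
\end{proposition}

\begin{proof}
We first construct a groundstate. Apply proposition~\ref{propLimit} to a maximising sequence for \(\Lambda_1\), and rescale the limit \(\varphi\) so that \(\norm{\varphi} = 1\). By \eqref{eqK} and \eqref{eqBound},
\[
 \Lambda_1 = \int_{\R^N} f\, F(\varphi) \le \abs{f}_2 \abs{F(\varphi)}_2 \le \Lambda_1 .
\]
Equality forces \(\abs{f}_2 = 1\) and \(F(\varphi) = \Lambda_1 f\). Thus \(Q = \varphi / \Lambda_1\) and \(h = F(Q) = f/\Lambda_1\) satisfy
\[
 K_h Q = Q, \qquad \norm{Q}^2 = \abs{h}_2^2 = m, \qquad\text{where } m = \Lambda_1^{-2}.
\]

For \(a \in \R^N\), let \(Q_a = Q(\cdot - a)\) and \(h_a = h(\cdot - a) = F(Q_a)\). We compare the overlap \(\tau\) and the interaction \(\varepsilon\) of \(Q\) and \(Q_a\):
\begin{align*}
 \tau(a) &= \scal{Q}{Q_a} = \int_{\R^N} (V_h Q)\, Q_a, &
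 \varepsilon(a) &= \int_{\R^N} h\, h_a = \int_{\R^N} (I_\alpha \ast Q^2)\, Q_a^2 .
\end{align*}
By \eqref{eqGreen}, both \(V_h Q\) and \(Q\) belong to \(L^s\). Since \(\frac{2}{s} = 1 + \frac{N-\alpha}{N}\), Young's inequality gives \(\tau \in L^{N/(N-\alpha)}\). On the other hand, if \(Q \not\equiv 0\) on the ball \(B_R\), then
\[
 \varepsilon(a) \ge \frac{A_\alpha}{(\abs{a} + 2R)^{N-\alpha}} \Bigl( \int_{B_R} Q^2 \Bigr)^2,
\]
so \(\varepsilon \notin L^{N/(N-\alpha)}\). We can therefore fix \(a\) such that \(\tau = \tau(a)\) and \(\varepsilon = \varepsilon(a)\) satisfy \(2 \abs{\tau} < \varepsilon\). Also \(\varepsilon \le m\) by the Cauchy--Schwarz inequality.

Let \(g = h + h_a \in \mathcal{P}\), so that \(\abs{g}_2^2 = 2(m + \varepsilon)\). For \(w = \xi Q + \eta Q_a\) with \((\xi, \eta) \in \R^2 \setminus \{0\}\), the equations \(K_h Q = Q\) and \(K_{h_a} Q_a = Q_a\) and \eqref{eqK} give
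\begin{align*}
 \norm{w}^2 &= m (\xi^2 + \eta^2) + 2 \tau \xi \eta, &
 \scal{K_g w}{w} &= (m + \varepsilon)(\xi^2 + \eta^2) + 4 \tau \xi \eta .
\end{align*}
Hence
\[
\begin{split}
 \scal{K_g w}{w} - \Bigl(1 + \frac{\varepsilon}{2m}\Bigr) \norm{w}^2
 &= \frac{\varepsilon}{2} (\xi^2 + \eta^2) + \Bigl(2 - \frac{\varepsilon}{m}\Bigr) \tau \xi \eta \\
 &\ge \Bigl(\frac{\varepsilon}{2} - \abs{\tau}\Bigr)(\xi^2 + \eta^2) > 0 .
\end{split}
\]
In particular \(Q\) and \(Q_a\) are linearly independent, and \(\lambda_2(g) \ge 1 + \frac{\varepsilon}{2m}\) by \eqref{eqMaxMin}. We conclude that
\[
 \Lambda_2^2 \ge \frac{(1 + \frac{\varepsilon}{2m})^2}{2m\, (1 + \frac{\varepsilon}{m})} > \frac{1}{2m} = \frac{\Lambda_1^2}{2}. \qedhere
\]
\end{proof}

\section{Proof of the main theorem}
\label{secProof}

\begin{proof}[Proof of theorem~\ref{thmMain}]
We bound the action on \(\mathcal{N}_{\mathrm{nod}}\) from below in terms of \(\Lambda_2\), show that \(\Lambda_2\) has a maximiser, and identify the maximiser with the help of its second eigenfunction.

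\begin{claim}
\label{claimLower}
Every \(u \in \mathcal{N}_{\mathrm{nod}}\) satisfies \(\mathcal{A}(u) = \frac14 \norm{u}^2 \ge 1/(4 \Lambda_2^2)\).
\end{claim}

\begin{proofclaim}
Let \(f = F(u)\). By \eqref{eqAction}, the two constraints say that \(\scal{K_f u^\pm}{u^\pm} = \norm{u^\pm}^2\). Since \(\scal{K_f u^+}{u^-} = \scal{u^+}{u^-} = 0\), we have \(\scal{K_f w}{w} = \norm{w}^2\) on the plane spanned by \(u^+\) and \(u^-\). The choice \(w = u\) gives \(\abs{f}_2 = \norm{u}\), so \(\mathcal{A}(u) = \frac14 \norm{u}^2\). By \eqref{eqMaxMin}, \(1 \le \lambda_2(f) \le \Lambda_2 \abs{f}_2 = \Lambda_2 \norm{u}\).
\end{proofclaim}

\begin{claim}
\label{claimMax}
There exists \(f \in \mathcal{P}\) with \(\abs{f}_2 = 1\) and \(\lambda_2(f) = \Lambda_2\).
\end{claim}

\begin{proofclaim}
Take \(f_n \in \mathcal{P}\) with \(\abs{f_n}_2 = 1\) and \(\lambda_2(f_n) \to \Lambda_2\). Let \(\varphi_n, \psi_n\) be orthonormal eigenfunctions for \(\lambda_1(f_n)\) and \(\lambda_2(f_n)\). Along a subsequence, \(\lambda_1(f_n) \to \mu \in [\Lambda_2, \Lambda_1]\). By proposition~\ref{propLimit} and \eqref{eqWeak}, after translations and a further extraction, \(f_n \weakto f \in \mathcal{P}\), \(\varphi_n \weakto \varphi \ne 0\) and \(\psi_n \weakto \psi\), with
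\[
 \abs{f}_2 \le 1, \qquad K_f \varphi = \mu \varphi, \qquad K_f \psi = \Lambda_2 \psi .
\]
Since \(\varphi \ne 0\),
\begin{equation}
\label{eqNear}
 \Lambda_2 \le \mu \le \lambda_1(f) \le \Lambda_1 \abs{f}_2 .
\end{equation}

Suppose that \(\xi \varphi + \eta \psi = 0\) for some \(\xi, \eta\) with \(\xi^2 + \eta^2 = 1\). Then the unit vectors \(w_n = \xi \varphi_n + \eta \psi_n\) converge weakly to \(0\), and by \eqref{eqBound},
\[
 \lambda_2(f_n) \le \scal{K_{f_n} w_n}{w_n} \le \scal{K_f w_n}{w_n} + \Lambda_1 \abs{f_n - f}_2 .
\]
Here \(\scal{K_f w_n}{w_n} \to 0\) because \(K_f\) is compact, and \(\abs{f_n - f}_2^2 \to 1 - \abs{f}_2^2\). Therefore
\begin{equation}
\label{eqFar}
 \Lambda_2 \le \Lambda_1 \bigl(1 - \abs{f}_2^2\bigr)^{1/2}.
\end{equation}
Adding the squares of \eqref{eqNear} and \eqref{eqFar} gives \(2 \Lambda_2^2 \le \Lambda_1^2\), which proposition~\ref{propStrict} excludes.

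Thus \(\varphi\) and \(\psi\) are linearly independent eigenfunctions of \(K_f\) with eigenvalues at least \(\Lambda_2\). It follows that \(\Lambda_2 \le \lambda_2(f) \le \Lambda_2 \abs{f}_2 \le \Lambda_2\).
\end{proofclaim}

From now on \(f\) is given by claim~\ref{claimMax}, and \(\varphi, \psi\) denote orthonormal eigenfunctions of \(K_f\) for \(\lambda_1(f)\) and \(\lambda_2(f) = \Lambda_2\).

\begin{claim}
\label{claimEuler}
One has \(F(\psi) = \Lambda_2 f\).
\end{claim}

\begin{proofclaim}
Let \(h = F(\psi) \ge 0\). By \eqref{eqK}, \(\int f h = \Lambda_2\) and \(\scal{K_h \psi}{\psi} = \abs{h}_2^2\). For \(t > 0\) we have \(f + th \in \mathcal{P}\), and the quadratic form of \(K_{f + th}\) on the span of \(\varphi\) and \(\psi\) has the matrix
\[
 \begin{pmatrix}
  \lambda_1(f) + O(t) & O(t) \\
  O(t) & \Lambda_2 + t \abs{h}_2^2
 \end{pmatrix}.
\]
Since \(\lambda_1(f) > \Lambda_2\) by proposition~\ref{propSign}, its smaller eigenvalue is \(\Lambda_2 + t \abs{h}_2^2 + O(t^2)\) as \(t \searrow 0\). By \eqref{eqMaxMin} and the definition of \(\Lambda_2\),
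\[
 \Lambda_2 + t \abs{h}_2^2 + O(t^2) \le \lambda_2(f + th) \le \Lambda_2 \abs{f + th}_2 = \Lambda_2 + t \Lambda_2^2 + O(t^2).
\]
Hence \(\abs{h}_2^2 \le \Lambda_2^2\), and so \(\abs{h - \Lambda_2 f}_2^2 = \abs{h}_2^2 - \Lambda_2^2 \le 0\).
\end{proofclaim}

To finish, let \(u = \psi / \Lambda_2\). By claim~\ref{claimEuler}, \(F(u) = f / \Lambda_2\), so \(K_{F(u)} u = u\) and \(u\) is a weak solution of \eqref{eqC}. It changes sign by proposition~\ref{propSign}, and therefore lies in \(\mathcal{N}_{\mathrm{nod}}\). Since \(\norm{u} = 1/\Lambda_2\), claim~\ref{claimLower} yields
\[
 c_{\mathrm{nod}} \le \mathcal{A}(u) = \frac{1}{4 \Lambda_2^2} \le c_{\mathrm{nod}} . \qedhere
\]
\end{proof}

The perturbation on the span of the first two eigenfunctions in claim~\ref{claimEuler} is adapted from the derivation of the Euler--Lagrange equation in \cite[section 3]{AH}. It does not require \(\lambda_2(f)\) to be simple. The function \(Q\) has the groundstate action \(c_0 = 1/(4\Lambda_1^2)\), so proposition~\ref{propStrict} is the spectral form of the inequality \(c_{\mathrm{nod}} < 2 c_0\) of \cite{GVS,GMVS}.

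\end{document}
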